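# Henselian expansions beyond NIP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnke proved that an NIP field remains NIP when a henselian valuation is added to the ring language. We prove the same for NIP$_n$, for every $n$, settling a conjecture stated by Boissonneau. We also show that adding a henselian valuation whose residue field is not algebraically closed preserves NTP$_2$ and burden, even when the NTP$_2$ field carries arbitrary extra structure. Both results rest on a version of Shelah's expansion theorem for NTP$_2$ structures.

## 1. Introduction

### Previous results

Let $v$ be a henselian valuation on a field $K$, with valuation ring $\mathcal O_v$, value group $vK$ and residue field $Kv$. Jahnke [J] proved two theorems.

* **(A)** If $Kv$ is not separably closed, then $\mathcal O_v$ is definable in the Shelah expansion of $K$. Hence adding $\mathcal O_v$ to any NIP structure on the field $K$ preserves NIP.
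* **(B)** If $K$ is NIP, then $(K,v)$ is NIP as a pure valued field.

Halevi and Hasson [HH] proved the analogue of (B) for the smaller class of strongly dependent fields. Anscombe and Jahnke [AJ] classified NIP henselian valued fields in terms of their residue fields.

Two standard generalizations of NIP are NIP$_n$ (where NIP$_1$ is NIP) and NTP$_2$. Boissonneau [B1, B2] extended the Anscombe–Jahnke classification to NIP$_n$. He stated the NIP$_n$ version of (B) as *Jahnke's NIP$_n$ Henselian Expansion Conjecture* [B2, Conjecture 2.7], and proved it in positive residue characteristic. In residue characteristic $0$, Chernikov [C] proved that $(K,v)$ is NTP$_2$ if $Kv$ is. Transfer theorems of this kind require information about $Kv$, which a hypothesis on $K$ does not directly supply when $v$ is not definable.

Jahnke's proof uses Shelah's theorem [Sh] that naming all externally definable sets preserves NIP. That theorem fails for NTP$_2$ and for NIP$_n$ with $n\ge2$, already in the random graph. Montenegro, Onshuus and Simon [MOS, Theorem A.1] showed that naming external traces of NIP formulas preserves NTP$_2$, *provided that the expansion eliminates quantifiers*.

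### New results

**Theorem 1.** *Let $n\geq1$, let $K$ be an NIP$_n$ field, and let $v$ be any henselian valuation on $K$. Then $(K,v)$ is NIP$_n$ as a pure valued field.*

The case $n=1$ is (B). The previously open case is $n\ge2$ in residue characteristic $0$. Our proof treats all characteristics and does not use the transfer theorem of [B2].

**Theorem 2.** *Let $K$ be a field with arbitrary additional structure, and suppose that $K$ is NTP$_2$. Let $v$ be a henselian valuation on $K$ such that $Kv$ is not algebraically closed. Then the expansion of $K$ by $\mathcal O_v$ is NTP$_2$ and has the same burden as $K$.*

The main tool is the following theorem, which is not specific to fields.

**Theorem 3.** *Let $M$ be an NTP$_2$ structure. Expand $M$ by any collection of sets of the following kinds:*

1. *unions of uniformly definable families that are directed by inclusion, such as convex subsets of definable linear orders;*
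2. *sets $\{a\in M^r:\ \models\varphi(a,b)\}$, where $\varphi(x,y)$ is an NIP formula and $b$ lies in an elementary extension.*

*The expansion is NTP$_2$ and has the same burden as $M$. Every set definable in it is approximable in $M$ (Definition 2.1), and in particular externally definable.*

In (1), the family consists of instances of one formula, but its set of parameters need not be definable. Part (2) removes the quantifier elimination hypothesis from [MOS, Theorem A.1].

One case is not settled here. We do not decide whether NTP$_2$ passes from a pure field $K$ to $(K,v)$ when $Kv$ is algebraically closed of positive characteristic.

### Conventions

"Definable" allows parameters.

An *inp-pattern* of depth $\kappa$ in $x$ consists of formulas $\varphi_\alpha(x,y_\alpha)$, integers $k_\alpha$, and tuples $b_{\alpha,j}$ in an elementary extension, for $\alpha<\kappa$ and $j<\omega$, such that:

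* each row $\{\varphi_\alpha(x,b_{\alpha,j}):j<\omega\}$ is $k_\alpha$-inconsistent;
* each path $\{\varphi_\alpha(x,b_{\alpha,f(\alpha)}):\alpha<\kappa\}$, for $f:\kappa\to\omega$, is consistent.

The *burden* is the supremum of the depths of inp-patterns in a single variable. A structure is *NTP$_2$* if it has no inp-pattern of infinite depth with $\varphi_\alpha$ and $k_\alpha$ independent of $\alpha$.

A formula $\varphi(x;y_1,\dots,y_n)$ has *IP$_n$* if for every $m$ there are tuples $b^i_j$ and $a_J$, for $J\subseteq\{1,\dots,m\}^n$, such that $\varphi(a_J;b^1_{j_1},\dots,b^n_{j_n})$ holds exactly when $(j_1,\dots,j_n)\in J$. A structure is *NIP$_n$* if no formula has IP$_n$.

## 2. Approximable sets

Fix an infinite $L$-structure $M$. The first notion below abstracts the honest definitions of Chernikov and Simon [CS].

**Definition 2.1.** An *approximation* of $X\subseteq M^r$ is a pair $(\theta,V)$, where $\theta(x,d)$ is an $L(M)$-formula and $V$ is a set of tuples from $M$, such that:

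* $\theta(M,d)\subseteq X$ for every $d\in V$;
* every finite subset of $X$ is contained in $\theta(M,d)$ for some $d\in V$.

We call $X$ *approximable* if it has an approximation. We call it *doubly approximable* if it has an approximation $(\theta,V)$ in which $V$ is itself approximable.

By compactness, approximable sets are externally definable.

**Lemma 2.2.**

1. *Each of the two classes contains the definable sets and is closed under finite unions, finite intersections, products, projections, and preimages under definable maps.*
2. *The union of a nonempty family $\{\theta(M,e):e\in W\}$ that is directed by inclusion is doubly approximable.*

*Proof.* (1) For a definable set, use its defining formula with a dummy parameter ranging over $M$. For a union, intersection or product of sets with approximations $(\theta_i,V_i)$, use the disjunction or conjunction of the $\theta_i$, with parameter set $V_1\times V_2$. For a projection or preimage, apply that operation to $\theta$ and keep $V$. This proves the assertion for approximable sets. Since products of approximable sets are approximable, the same constructions work for doubly approximable sets.

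(2) Let $\eta(d,e)$ be the formula $\forall x\,(\theta(x,d)\to\theta(x,e))$, and put $V=\bigcup_{e\in W}\eta(M,e)$. By directedness, $(\theta,V)$ approximates the union and $(\eta,W)$ approximates $V$. ∎

The replacement of a formula by an inner approximation in the next proof also occurs in [MOS].

**Lemma 2.3.** *Let $M'$ be an expansion of $M$ in which every definable set is approximable in $M$. Then $M'$ and $M$ have the same burden. If $M$ is NTP$_2$, so is $M'$. If $M$ is NIP$_n$, so is $M'$.*

*Proof.* Consider an inp-pattern for $\operatorname{Th}(M')$, with formulas $\varphi_\alpha(x,y_\alpha)$. Let $\theta_\alpha(x,y_\alpha,d_\alpha)$ be an approximating formula for the set defined by $\varphi_\alpha$.

Any finite part of the pattern has a copy $(b_{\alpha,j})$ in $M'$, together with realizations $a_f$ of its finitely many paths. Choose $d_\alpha$ such that $\theta_\alpha(M,d_\alpha)$ is contained in $\varphi_\alpha(M')$ and contains all the pairs $(a_f,b_{\alpha,f(\alpha)})$. The formulas $\theta_\alpha(x;b_{\alpha,j},d_\alpha)$ then have $k_\alpha$-inconsistent rows and consistent paths.

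By compactness, $\operatorname{Th}(M)$ has an inp-pattern in $x$ of the same depth. If the $\varphi_\alpha$ are all equal, we can take the $\theta_\alpha$ all equal. This proves the statements about burden and NTP$_2$.

Now suppose that $\varphi(x;y_1,\dots,y_n)$ has IP$_n$ in $M'$, and let $\theta(x,\bar y,d)$ approximate it. On any finite set of tuples, some instance of $\theta$ agrees with $\varphi$. Hence $\theta(xd;y_1,\dots,y_n)$ has IP$_n$ in $M$. ∎

## 3. An expansion theorem for NTP$_2$

The operation missing from Lemma 2.2 is complementation. The following proposition is the key step of the paper.

**Proposition 3.1.** *If $M$ is NTP$_2$ and $Y\subseteq M^r$ is doubly approximable, then $Z=M^r\setminus Y$ is approximable.*

*Proof.* Add constants for the elements of $M$ to $L$. Let $(\theta(y,d),V)$ approximate $Y$, with $V$ approximable by a formula $\eta(d,e)$. Put
$$\theta^+(y,e):=\exists d\,(\eta(d,e)\wedge\theta(y,d)).$$

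Let $L'$ be $L$ with predicates for $Y$ and $V$. Take an $|M|^+$-saturated elementary extension $(N,Y^*,V^*)$ of $(M,Y,V)$. Write $Y_d=\theta(N,d)$ and $Y_e^+=\theta^+(N,e)$. Then:

* **(i)** Every finite subset of $Y^*$ is contained in $Y_d$ for some $d\in V^*$.
* **(ii)** For $j\geq0$ and $d_1,\dots,d_j\in V^*$, there is $e$ with $Y_{d_1}\cup\dots\cup Y_{d_j}\subseteq Y_e^+\subseteq Y^*$.
* **(iii)** If $A$ is a finite product of copies of $Y^*$ and $V^*$, then every subset of $A$ of size at most $|M|$ is contained in an $L(N)$-definable subset of $A$.

Statements (i) and (ii) are first-order schemes that hold in $(M,Y,V)$. So are the assertions that $\theta$ is an approximating formula for $Y$ and that $\eta$ is one for $V$. These give (iii) by saturation, one coordinate at a time.

Suppose that $Z$ is not approximable. Call $E\subseteq Z$ *negligible* if it is contained in an $L(N)$-definable set disjoint from $Y^*$. The negligible sets form an ideal.

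The set $Z$ is not negligible. Indeed, suppose $Z\subseteq\rho(N,c)$ and $\rho(N,c)\cap Y^*=\emptyset$. For every finite $F\subseteq Z$, elementarity gives $c'$ in $M$ with $F\subseteq\rho(M,c')\subseteq Z$, so $Z$ would be approximable. Hence there is an ultrafilter $\mathcal U$ on $Z$ containing no negligible set.

Fix $m\ge1$ and let $t=m^m$. By saturation, choose $z_1,\dots,z_t\in N^r$ successively so that, for every $L'$-formula $\psi(y)$ with parameters $z_1,\dots,z_{i-1}$,
$$N\models\psi(z_i)\iff\{z\in Z:N\models\psi(z)\}\in\mathcal U. \tag{1}$$
In particular, no $z_i$ lies in $Y^*$. The first claim says that the $z_i$ can nevertheless be substituted for elements of $Y^*$ in certain universal statements.

**Claim 1.** *Let $B\subseteq\{1,\dots,t\}$, and let $A$ be a finite, possibly empty, product of copies of $Y^*$ and $V^*$. Let $\sigma((y_i)_{i\in B},a)$ be an $L$-formula with parameters among the $z_j$ with $j\notin B$. If $\sigma$ holds on $(Y^*)^B\times A$, then $\sigma((z_i)_{i\in B},a)$ holds for all $a\in A$.*

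First let $B=\{i\}$, and suppose that the claim fails. Then the following $L'$-statement about $z_1,\dots,z_t$ holds:
$$\forall y\in Y^*\,\forall a\in A\ \sigma(y,a)\quad\wedge\quad\exists a\in A\ \neg\sigma(z_i,a). \tag{2}$$
By (1), we can replace $z_t$, then $z_{t-1}$, and so on down to $z_{i+1}$, by tuples from $M$ while keeping (2) true. We may therefore assume that the parameters of $\sigma$ are among $z_1,\dots,z_{i-1}$. Applying (1) again gives
$$E:=\{z\in Z:\exists a\in A\ \neg\sigma(z,a)\}\in\mathcal U.$$

Choose a witness $a_z\in A$ for each $z\in E$. By (iii), all these witnesses lie in an $L(N)$-definable set $A_0\subseteq A$. The set $\{y:\exists a\in A_0\ \neg\sigma(y,a)\}$ is $L(N)$-definable and contains $E$. It is disjoint from $Y^*$ by the first half of (2). Thus $E$ is negligible, a contradiction.

For general $B$, use induction on $|B|$, the empty case being trivial. Pick $i\in B$. The singleton case, with $(Y^*)^{B\setminus\{i\}}\times A$ in place of $A$, lets us substitute $z_i$ for $y_i$. Now apply the induction hypothesis to $B\setminus\{i\}$, for which $z_i$ is a permitted parameter. This proves Claim 1.

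**Claim 2.** *For every ordered partition $B_1,\dots,B_m$ of $\{1,\dots,t\}$, there are $d_1,e_1,\dots,d_m,e_m$ in $N$ such that, for each $l$,*
$$Y_{d_1}\cup\dots\cup Y_{d_{l-1}}\subseteq Y^+_{e_l}
\qquad\text{and}\qquad
z_i\in Y_{d_l}\setminus Y^+_{e_l}\ \text{ for all } i\in B_l. \tag{$*_l$}$$

For $0\le j\le m$, let $\Phi_j(d_1,\dots,d_j)$ say that there exist $d_{j+1},e_{j+1},\dots,d_m,e_m$ satisfying $(*_l)$ for all $l>j$. The quantified $d_l$ are not required to lie in $V^*$. So $\Phi_j$ is an $L$-formula whose parameters are the $z_i$ with $i\in B_{j+1}\cup\dots\cup B_m$.

We show by downward induction that $\Phi_j$ holds on $(V^*)^j$. This is vacuous for $j=m$. Suppose that it holds for some $j\geq1$. By (i), the formula
$$\exists d_j\,\Big(\bigwedge_{i\in B_j}\theta(y_i,d_j)\ \wedge\ \Phi_j(d_1,\dots,d_j)\Big)$$
holds whenever all $y_i\in Y^*$ and $d_1,\dots,d_{j-1}\in V^*$. Its parameters have indices outside $B_j$. By Claim 1, it also holds with $y_i=z_i$, for all $d_1,\dots,d_{j-1}\in V^*$.

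Given such $d_1,\dots,d_{j-1}$, take a witness $d_j$. By (ii), choose $e_j$ with
$$Y_{d_1}\cup\dots\cup Y_{d_{j-1}}\subseteq Y^+_{e_j}\subseteq Y^*.$$
Since no $z_i$ lies in $Y^*$, condition $(*_j)$ holds. Together with $\Phi_j(d_1,\dots,d_j)$, this gives $\Phi_{j-1}(d_1,\dots,d_{j-1})$. The induction is complete, and $\Phi_0$ is Claim 2.

To finish, observe that the sets $Y_{d_l}\setminus Y^+_{e_l}$ in Claim 2 are pairwise disjoint. Identify $\{1,\dots,t\}$ with the set of functions $f:\{1,\dots,m\}\to\{1,\dots,m\}$. For each $s\le m$, apply Claim 2 to the partition $B_l=\{f:f(s)=l\}$, obtaining parameters $d_{s,l},e_{s,l}$. In the $m\times m$ array
$$\theta(y,d_{s,l})\wedge\neg\theta^+(y,e_{s,l}),$$
each row is $2$-inconsistent, and $z_f$ realizes the path $f$. The formula does not depend on $m$, so compactness contradicts NTP$_2$. ∎

**Theorem 3.2.** *Let $M$ be NTP$_2$, and let $M^\sharp$ be its expansion by all doubly approximable sets. Then every set definable in $M^\sharp$ is doubly approximable in $M$. Consequently $M^\sharp$ is NTP$_2$ and has the same burden as $M$.*

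*Proof.* By Lemmas 2.2 and 2.3, it suffices to show that the complement $Z$ of a doubly approximable set $Y$ is doubly approximable.

By Proposition 3.1, $Z$ has an approximating formula $\rho(y,c)$. We may take its parameter set to be
$$W=\{c:\rho(M,c)\subseteq Z\}.$$
The complement of $W$ is $\{c:\exists y\in Y\ \rho(y,c)\}$, which is doubly approximable by Lemma 2.2. A second application of Proposition 3.1 shows that $W$ is approximable. ∎

**Proof of Theorem 3.** By Theorem 3.2, it suffices to show that both kinds of set are doubly approximable. For the first kind this is Lemma 2.2(2). A nonempty convex set is of this kind, being the directed union of the closed intervals it contains.

For the second kind, which is not used later, fix an NIP formula $\varphi(x,y)$. Let $\mathcal C$ be the family of all traces on $M^r$ of instances of $\varphi$ with parameters in elementary extensions. Call $C\in\mathcal C$ *compressible* if there is $k$ with the following property: for every finite $F\subseteq M^r$ there is $F_0\subseteq M^r$, of size at most $k$, such that every member of $\mathcal C$ agreeing with $C$ on $F_0$ agrees with it on $F$.

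The rounded-average theorem of Bays, Kaplan and Simon [BKS] states that every member of $\mathcal C$ is the pointwise majority of finitely many compressible members. A majority is a finite union of finite intersections, so it suffices to treat a compressible $C$.

We may take the pair $(i,j)=(|F_0\cap C|,|F_0\setminus C|)$ to be independent of $F$. Otherwise each of the finitely many pairs fails for some $F$, and all of them fail for the union of these sets. Put $V=C^i\times(M^r\setminus C)^j$. With parameters $(\bar a,\bar b)\in V$, the formula
$$\forall y\,\Big(\Big(\bigwedge_{s\le i}\varphi(a_s,y)\wedge\bigwedge_{s\le j}\neg\varphi(b_s,y)\Big)\to\varphi(x,y)\Big)$$
approximates $C$. Replacing its conclusion by $\neg\varphi(x,y)$ gives an approximation of $M^r\setminus C$. Hence $V$ is a product of approximable sets, and $C$ is doubly approximable. ∎

## 4. NTP$_2$ fields

We use two definability results that hold for all fields.

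**Fact 4.1.** *Let $v$ be a henselian valuation on $K$.*

1. *If $Kv$ is neither separably closed nor real closed, then some valuation ring $\mathcal O_w\subseteq\mathcal O_v$ of $K$ is definable in the ring language* [J, proof of Proposition 2.4].
2. *If $Kv$ is separably closed and imperfect, then $\mathcal O_v$ is definable in the ring language* (Scanlon; see [J, Proposition 3.6]).

The valuation $w$ in (1) is not asserted to be henselian.

**Proposition 4.2.** *If $v$ is henselian and $Kv$ is not algebraically closed, then $\mathcal O_v$ is the union of a directed family of sets uniformly definable in the ring language.*

*Proof.* If $Kv$ is not real closed, Fact 4.1 gives a definable valuation ring $\mathcal O_w\subseteq\mathcal O_v$. The sets $a\mathcal O_w$, for $a\in\mathcal O_v$, form a chain with union $\mathcal O_v$.

Suppose that $Kv$ is real closed. For $a\in\mathcal O_v$, put
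$$B_a=\{x\in K:1+a^2-x^2\text{ is a square}\}.$$
If $v(x)<0$, then $(1+a^2-x^2)/x^2$ has residue $-1$, so $x\notin B_a$. Thus $B_a\subseteq\mathcal O_v$, and every $x\in B_a$ satisfies $\bar x^2\le1+\bar a^2$. Conversely, if $x\in\mathcal O_v$ and $\bar x^2<1+\bar a^2$, then $x\in B_a$ by Hensel's lemma.

It follows that $a\in B_a$, and that $B_a\cup B_b\subseteq B_c$ whenever $\bar c^2>\max(\bar a^2,\bar b^2)$. So the family is directed, with union $\mathcal O_v$. ∎

**Proof of Theorem 2.** Combine Proposition 4.2 with Theorem 3. ∎

The proof allows all such valuations to be added simultaneously. It also applies, without henselianity, to coarsenings of definable valuations and to valuations that are convex for a definable ordering.

The hypothesis on $Kv$ cannot simply be deleted from Theorem 2. A nontrivially valued algebraically closed field has burden $1$. After adding an independent nontrivial valuation, which is automatically henselian, it has burden at least $2$. To see this, take one row of disjoint balls for each valuation and apply the approximation theorem for independent valuations.

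**Corollary 4.3.** *Let $K$ be an NTP$_2$ field and $v$ a henselian valuation on $K$. Then the field $Kv$ is NTP$_2$. If $\operatorname{char}(Kv)=0$, then $(K,v)$ is NTP$_2$ as a pure valued field.*

*Proof.* Theorem 2 applies unless $Kv$ is algebraically closed. In that case $Kv$ is stable. If it also has characteristic $0$, then $(K,v)$ is NIP by Delon's theorem, a special case of Fact 5.2 below. ∎

## 5. NIP$_n$ fields

In this section fields and valued fields carry no extra structure. We approximate $v$ by definable refinements that satisfy Hensel's lemma in increasingly high degrees. This reduces each formula of $(K,v)$ to a question about an ordered abelian group, where Theorem 3 applies.

### 5.1. Quoted results

A valued field of residue characteristic $p>0$ is *Kaplansky* if its value group is $p$-divisible and its residue field has no finite extension of degree divisible by $p$. We write *SAMK* for a Kaplansky field with no proper immediate separable algebraic extension. We also count henselian fields of residue characteristic $0$ as SAMK.

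A valuation $w$ of mixed characteristic $(0,p)$ is *finitely ramified* if the interval $(0,w(p)]$ is finite. For any $w$ of mixed characteristic, let $w^{(0)}$ be its finest coarsening of residue characteristic $0$, and $w^{(p)}$ its coarsest coarsening of residue characteristic $p$. We write $\bar w$ for the valuation induced by $w$ on the residue field of a coarsening.

**Fact 5.1** (Boissonneau [B1, Theorem 1.2]). *Let $K$ be NIP$_n$ as a pure field, and let $w$ be henselian on $K$. Then one of the following holds:*

* *(a) $(K,w)$ has equal characteristic and is trivially valued or SAMK;*
* *(b) $(K,w)$ has mixed characteristic, $w^{(p)}$ is finitely ramified, and $(Kw^{(p)},\bar w)$ is trivially valued or SAMK;*
* *(c) $(K,w)$ has mixed characteristic and $(Kw^{(0)},\bar w)$ is algebraically maximal Kaplansky.*

**Fact 5.2** (Anscombe–Jahnke [AJ, Theorem 5.1]). *A henselian valued field that satisfies one of (a)–(c) and has NIP residue field is NIP.*

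A structure $D$ that is a sort of a structure $M$ is *purely stably embedded* if the following holds in every model of $\operatorname{Th}(M)$: every definable subset of a power of $D$ is definable, with parameters, in $D$ alone.

**Fact 5.3.** *In an SAMK field, and in a finitely ramified henselian field, the value group is purely stably embedded as an ordered group, and the residue field is purely stably embedded as a field.*

This is classical in residue characteristic $0$; see [vdD]. For the other SAMK fields, see [JS, Lemma 3.1] and, for infinite degree of imperfection, [AJ, proof of Proposition 4.1] and [So]. For finitely ramified fields, see [ADJ, §6]. The conclusion also holds, trivially, for trivial valuations.

Finally, every pure ordered abelian group is NIP [GS], and hence NTP$_2$.

### 5.2. Reduction to the value group

The first lemma is a standard consequence of stable embeddedness; compare [JS, Proposition 2.5].

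**Lemma 5.4.** *Let $D$ be purely stably embedded in $M$, and let $D'$ be an expansion of $D$ by relations. Every set definable in $(M,D')$ has the form*
$$\{x:\exists z\in E\ \alpha(x,z)\},$$
*where $\alpha$ is a formula of $M$ with parameters and $E$ is definable in $D'$.*

*Proof.* Sets of this form include those given by atomic formulas, and they are closed under projections. They are also closed under finite unions: discard any term with empty $E$, then take the product of the sets $E$ and the disjunction of the formulas $\alpha$.

For complements, compactness gives formulas $\beta_1,\dots,\beta_s$ of $D$ such that every set $\alpha(x,D)$ is an instance $\beta_i(D,t)$. The set $E_i=\{t:\beta_i(D,t)\cap E=\emptyset\}$ is definable in $D'$. The complement of the displayed set is defined by
$$\bigvee_{i\le s}\exists t\in E_i\ \forall z\,(\alpha(x,z)\leftrightarrow\beta_i(z,t)).\qquad\blacksquare$$

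**Lemma 5.5.** *Let $K$ be NIP$_n$, and let $w$ be henselian on $K$ with value group $\Gamma$. Let $v$ be the coarsening given by a convex subgroup $\Delta\le\Gamma$. Every subset of $K^r$ definable in $(K,v)$ has the form*
$$\{x:\exists\gamma\in E\ \alpha(x,\gamma)\},$$
*where $\alpha$ is a formula of $(K,w)$ with parameters and $E$ is a set of tuples definable in $(\Gamma,+,<,\Delta)$.*

*Proof.* We first find a convex subgroup $H$, definable in the ordered group $\Gamma$, whose associated coarsening $u$ of $w$ has the following properties:

* $u$ is trivial, or has residue characteristic $0$, or is finitely ramified;
* $(Ku,\bar w)$, which has value group $H$, is trivially valued or SAMK.

We use the cases of Fact 5.1. In case (a), take $H=\Gamma$.

In case (b), take $u=w^{(p)}$. If $(0,u(p)]$ has $e$ elements, then $H=\{\gamma:(e+1)|\gamma|<w(p)\}$, which is definable.

In case (c), let $H$ be the largest $p$-divisible convex subgroup of $\Gamma$. It is defined by the condition that every element of $[0,|\gamma|]$ is divisible by $p$. It contains the value group of $(Kw^{(0)},\bar w)$, so $u$ coarsens $w^{(0)}$ and has residue characteristic $0$. The valued field $(Ku,\bar w)$ has value group $H$ and residue field $Kw$, so it is Kaplansky. Its valuation is the composition of a henselian valuation of residue characteristic $0$ with an algebraically maximal Kaplansky valuation. Both are henselian and defectless, hence so is their composition. Thus $(Ku,\bar w)$ is SAMK.

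In every case $u$ is definable in $(K,w)$, and Fact 5.3 applies to both $(K,u)$ and $(Ku,\bar w)$. The convex subgroups $H$ and $\Delta$ are comparable.

If $H\subseteq\Delta$, apply Lemma 5.4 to $(K,u)$, expanding its value group $\Gamma/H$ by $\Delta/H$. Pulling the resulting set $E$ back to $\Gamma$ gives the required form.

If $\Delta\subseteq H$, then $v$ induces a valuation $\bar v$ on $Ku$. Apply Lemma 5.4 to $(K,u)$, expanding its residue field by $\mathcal O_{\bar v}$. This expresses the given set as $\{x:\exists z\in E_1\ \alpha_1(x,z)\}$, with $E_1$ definable in $(Ku,\bar v)$. Next apply the lemma to $(Ku,\bar w)$, expanding $H$ by $\Delta$. This gives $E_1=\{z:\exists\gamma\in E\ \alpha_2(z,\gamma)\}$, with $E$ definable in $(H,+,<,\Delta)$ and hence in $(\Gamma,+,<,\Delta)$. Take $\alpha=\exists z\,(\alpha_1\wedge\alpha_2)$, which is expressible in $(K,w)$. ∎

### 5.3. Definable refinements that are nearly henselian

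For $m\ge2$, say that a valuation on $K$ satisfies $(\mathrm H_m)$ if every polynomial
$$1+X+a_2X^2+\dots+a_mX^m \tag{3}$$
with all $a_i$ in the maximal ideal has a root in $K$. A valuation is henselian if and only if it satisfies every $(\mathrm H_m)$. This is the criterion of [EP, Theorem 4.1.3], written for reciprocal polynomials. The use of such bounded forms of henselianity goes back to Prestel and Ziegler [PZ].

**Lemma 5.6.** *Let $v$ be henselian on $K$, and let $w$ be any valuation with $\mathcal O_w\subseteq\mathcal O_v$. For each $m\geq 2$ there is a valuation $w_m$, definable in $(K,w)$ and satisfying $(\mathrm H_m)$, with $\mathcal O_w\subseteq\mathcal O_{w_m}\subseteq\mathcal O_v$.*

*Proof.* Call a positive $\gamma\in wK$ *bad* if some polynomial $f$ of the form (3), with all $w(a_i)\ge\gamma$, has no root in $K$. The bad elements form a definable initial segment of the positive elements.

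We claim that if $\gamma$ is bad, then so is $2\gamma$. Take a witness $f$ and write
$$f(-1+T)=c_0+c_1T+\dots+c_mT^m.$$
Then $c_0\ne0$, $w(c_1)=0$, and $w(c_i)\ge\gamma$ for $i\ne1$. The polynomial
$$c_0^{-1}f\Big(-1+\frac{c_0}{c_1}X\Big)=1+X+\sum_{i=2}^m c_i\,c_0^{\,i-1}c_1^{-i}X^i$$
has no root in $K$, and its coefficients in degrees at least $2$ have value at least $2\gamma$. This proves the claim.

Therefore $\Delta_m=\{0\}\cup\{\gamma:|\gamma|\text{ is bad}\}$ is a definable convex subgroup. Let $w_m$ be the corresponding coarsening of $w$.

If the $a_i$ lie in the maximal ideal of $w_m$ and are not all zero, then $\min_i w(a_i)>\Delta_m$. This minimum is not bad, so (3) has a root. If all $a_i$ are zero, then $-1$ is a root. Thus $w_m$ satisfies $(\mathrm H_m)$.

Finally, let $\Delta\le wK$ be the convex subgroup corresponding to $v$. Since $v$ is henselian, no $\gamma>\Delta$ is bad. Hence $\Delta_m\subseteq\Delta$, that is, $\mathcal O_{w_m}\subseteq\mathcal O_v$. ∎

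### 5.4. Proof of Theorem 1

**Proposition 5.7.** *Let $K$ be NIP$_n$, and let $v$ be henselian with $Kv$ neither separably closed nor real closed. Then every subset of $K^r$ definable in $(K,v)$ is approximable in the pure field $K$.*

*Proof.* By Fact 4.1(1) and Lemma 5.6, for each $m\geq2$ there is a refinement $w_m$ of $v$ that is definable in the ring language and satisfies $(\mathrm H_m)$. Let $(K^*,w^*,v^*)$ be a nonprincipal ultraproduct of the structures $(K,w_m,v)$.

The field $K^*$ is an ultrapower of $K$, so it is NIP$_n$. The valuation $w^*$ refines $v^*$. Since $(\mathrm H_m)$ implies $(\mathrm H_l)$ for $l\le m$, the valuation $w^*$ satisfies every $(\mathrm H_l)$ and is henselian.

Let $\varphi(x)$ be a formula of $(K,v)$ with parameters from $K$. By Lemma 5.5, the ultraproduct satisfies a sentence
$$\exists c\,\exists\delta\ \forall x\,\Big(\varphi(x)\leftrightarrow\exists\gamma\,\big(\alpha(x,\gamma,c)\wedge\chi(\gamma,\delta)\big)\Big). \tag{4}$$
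Here $\varphi$ is interpreted using $v^*$, and $\alpha$ is a valued field formula interpreted using $w^*$. The formula $\chi$ is a formula of the ordered group $w^*K^*$ with a predicate for the convex subgroup corresponding to $v^*$.

By Łoś's theorem, (4) holds in $(K,w_m,v)$ for some $m$. Fix this $m$ and witnesses $c,\delta$. Put $\Gamma=w_mK$ and $E=\chi(\Gamma,\delta)$.

The pure ordered group $\Gamma$ is NTP$_2$, and $E$ is definable in its expansion by a convex subgroup. By Theorem 3, $E$ has an approximating formula $\rho(\gamma,\varepsilon)$ in the pure ordered group. Consider
$$\theta(x,d):=\exists\gamma\,\big(\alpha(x,\gamma,c)\wedge\rho(\gamma,w_m(d))\big),$$
where $d$ is a tuple of nonzero field elements. Since $w_m$ is definable, $\theta$ is equivalent to a ring formula with parameters.

Given a finite $F\subseteq\varphi(K)$, choose for each $x\in F$ a tuple $\gamma_x\in E$ satisfying $\alpha(x,\gamma_x,c)$. Choose $d$ such that $\rho(\Gamma,w_m(d))$ contains these tuples and is contained in $E$. By (4), $F\subseteq\theta(K,d)\subseteq\varphi(K)$, as required. ∎

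**Proof of Theorem 1.** If $Kv$ is separably closed or real closed, it is NIP. Then $(K,v)$ is NIP by Facts 5.1 and 5.2, and hence NIP$_n$. Otherwise, apply Proposition 5.7 and Lemma 2.3. ∎

It is conjectured that every NIP$_n$ pure field is NIP; see [B2, Conjecture 2.4]. Theorem 1 reduces this conjecture to fields without henselian valuations.

**Corollary 5.8.** *If some pure field is NIP$_n$ but not NIP, then there is such a field with no nontrivial henselian valuation.*

*Proof.* Let $K$ be such a field, and let $k$ be the residue field of its canonical henselian valuation. By [EP, §4.4], either $k$ is separably closed or it has no nontrivial henselian valuation. By Theorem 1, $k$ is NIP$_n$. If $k$ were NIP, then $K$ would be NIP by Facts 5.1 and 5.2. So $k$ is not NIP, and in particular is not separably closed. ∎
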